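\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Polyhedral singularities by scaling]{Polyhedral singularities for the Monge-Amp\`{e}re equation by a scaling argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Mooney's theorem that the edges of a convex polytope in $\mathbb{R}^3$ or $\mathbb{R}^4$ form the singular set of a convex function which solves
$$\det D^2u = 1$$
away from the vertices. We use neither free boundary regularity nor Pogorelov-type barriers. Instead, we compare the solution with an affine image of itself. The argument works in all dimensions, and it also produces Y-shaped singularities.
\end{abstract}
\maketitle

\section{Introduction}
In dimensions three and higher, point masses on the right side of the Monge-Amp\`{e}re equation can create singularities away from the masses themselves. Such solutions are of interest in mirror symmetry, because their Hessians are singular Monge-Amp\`{e}re metrics (\cite{LYZ}, \cite{JX}). Jin and Xiong \cite{JX} proved that in $\mathbb{R}^3$ and $\mathbb{R}^4$ the singularities of a global solution are confined to the segments joining the masses. Mooney \cite{M3} showed that they can fill the edges of any convex polytope, and Mooney and Rakshit \cite{MR} extended his result to all dimensions.

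Our aim is to give a simpler proof of these results, in the following form:

\begin{thm}\label{Main}
Let $n \geq 2$ and let $\Omega \subset \mathbb{R}^n$ be a compact convex polytope. Let $\Gamma_0$ be its set of vertices, and let $\Gamma$ be the union of its faces of dimension less than $\frac{n}{2}$. There is a convex function $u : \mathbb{R}^n \rightarrow \mathbb{R}$ which vanishes on $\Gamma$, is smooth in $\mathbb{R}^n \backslash \Gamma$, and is an Alexandrov solution of
\begin{equation}\label{Deltas}
\det D^2u = 1 + \sum_{q \in \Gamma_0} a_q\delta_q
\end{equation}
with all $a_q > 0$. Moreover, $u$ is not differentiable at any point of $\Gamma$.
\end{thm}

\noindent For $n = 3$ and $n = 4$ the set $\Gamma$ is the $1$-skeleton of $\Omega$, and we obtain Theorem 1.1 of \cite{M3}.

\begin{rem}
The polytope may have empty interior. We count $\Omega$ among its own faces.
\end{rem}

The proof in \cite{M3} solves an obstacle problem for the Legendre transform of $u$, and relies on Savin's free boundary theory \cite{S}. The simplest proof that we know of, and the closest to ours, is the one in \cite{MR}. There one takes the largest subsolution in a ball that is nonpositive at the vertices, and passes to a limit as the ball grows. The solution is forced to vanish on $\Gamma$ by Caffarelli's generalizations \cite{C} of the Pogorelov example, and a second family of singular subsolutions gives the jump of the gradient. Smoothness follows from a theorem of Caffarelli and Li \cite{CL} outside $\Omega$, and from Caffarelli's dimension bound \cite{C} and classical regularity inside $\Omega$. See \cite{RS} for a recent development of that method, and \cite{JTX} for conditions on the masses that rule out singular segments.

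Our main observation is that no singular example has to be known in advance, because the solution is its own barrier. Let $F$ be a face of dimension $k$, and let $T$ be the affine map that fixes $F$ and stretches the normal directions by a large factor $\lambda$. The equation is invariant under
$$u \mapsto \theta\, u \circ T, \qquad \theta = \lambda^{-\frac{2(n-k)}{n}} < 1.$$
This operation multiplies slopes by at most $\theta\lambda$, which is small exactly when $k < \frac{n}{2}$. In that case the rescaled function is so flat near $\Omega$ that, after a tilt about $F$, it must lie below $u$. On $F$ this reads
$$\theta u \leq u \leq 0,$$
so $u = 0$ on $F$. Varying the tilt shows that the gradient jumps and that the masses are positive. When $k \geq \frac{n}{2}$, the same change of variables with $\lambda$ small shows that $u$ cannot vanish on $F$.

We also shorten the construction of $u$. We define it by one supremum on $\mathbb{R}^n$, and we obtain the equation and the smoothness in a single step. The only result about the Monge-Amp\`{e}re equation that we use without proof is the classical solvability of the Dirichlet problem with affine boundary data (Theorem \ref{Classical}), on which both earlier proofs also depend.

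Several ingredients come from \cite{MR}: maximizing over subsolutions constrained at the vertices, trapping the solution with the radial solution $W$ below, tilting by an affine function that exposes a face, and using that $u < 0$ inside the faces of high dimension. The rescaling itself is the well-known symmetry of the Pogorelov example (see e.g. \cite{M2}). The comparison of $u$ with its own rescaling is, as far as we know, new in this problem.

Section \ref{Preliminaries} contains the basic facts about subsolutions. In Section \ref{Obstacle} we define $u$ and carry out the comparison, and in Section \ref{ProofMain} we deduce Theorem \ref{Main}. Section \ref{YSing}, which is not needed for Theorem \ref{Main}, recovers the Y-shaped examples of \cite{M3} in every dimension $n \geq 3$.


\section{Preliminaries}\label{Preliminaries}

The results in this section are known. We prove all of them except Theorem \ref{Classical}. Throughout, $n \geq 2$ and $B_R$ is the open ball of radius $R$ about the origin.

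\subsection{Monge-Amp\`{e}re Measure}
For a convex function $v$ with subgradient $\partial v$, the formula $Mv(E) := |\partial v(E)|$ defines a Borel measure, which equals $\det D^2v\,dx$ on any open set where $v$ is $C^2$ (see \cite{Gut}). The equation $\det D^2v = \mu$ in the Alexandrov sense means that $Mv = \mu$.

If $v$ is affine on a convex set of positive dimension, then $\partial v$ maps the relative interior of this set into a hyperplane. That relative interior therefore has zero Monge-Amp\`{e}re measure.

\subsection{Subsolutions}
We use subsolutions in the viscosity sense (see \cite{CIL}). A convex function $v$ on an open convex set is a \emph{subsolution} if
$$\det D^2\varphi(x) \geq 1$$
whenever $\varphi$ is $C^2$ near $x$ and $v - \varphi$ has a local maximum at $x$. Smooth convex solutions of $\det D^2v = 1$ are subsolutions, and adding an affine function to a subsolution gives a subsolution.

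\begin{lem}\label{Basic}
Subsolutions have the following properties.
\begin{enumerate}
\item[(i)] Let $D$ be a bounded open subset of the domain of a subsolution $v$, and let $w \in C^2(D)$ solve $\det D^2w = 1$. If $v,\,w \in C\left(\overline{D}\right)$ and $v \leq w$ on $\partial D$, then $v \leq w$ in $D$.
\item[(ii)] If the supremum $u$ of a nonempty family of subsolutions on $\mathbb{R}^n$ is finite, then it is a subsolution.
\item[(iii)] Let $u$ be a subsolution on $\mathbb{R}^n$, and let $v \in C\left(\overline{U}\right)$ be a subsolution in an open convex set $U$, with $v \leq u$ on $\partial U$. Then the function $\tilde{u}$ equal to $\max\{u,\,v\}$ in $U$ and to $u$ elsewhere is a subsolution.
\end{enumerate}
\end{lem}
\begin{proof}
(i) For $0 < t < 1$ we have $\det D^2(tw) < 1$, so $v - tw$ takes its maximum on $\partial D$. Let $t \rightarrow 1$.

(ii) The function $u$ is convex. Suppose that $u - \varphi$ has a local maximum at $x_0$. Adding $|x - x_0|^4$ to $\varphi$ makes it strict. For each small ball $B$ about $x_0$, some $v$ in the family satisfies $(v - \varphi)(x_0) > \max_{\partial B}(u - \varphi)$. Then $v - \varphi$ has a local maximum in $B$, where $\det D^2\varphi \geq 1$. Now shrink $B$.

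(iii) The function $\tilde{u}$ is continuous, and at each point it is locally touched from below by $u$ or by $v$. It thus has a local supporting plane at each point, so it is convex. A local maximum point of $\tilde{u} - \varphi$ is also one of $u - \varphi$ or of $v - \varphi$.
\end{proof}

For $a > 0$ we let
$$W(x) := \int_0^{|x|} (a^n + s^n)^{\frac{1}{n}}\,ds.$$
This function is convex. Away from the origin it is smooth, and with $r = |x|$ we have $\det D^2W = W_{rr}(W_r/r)^{n-1} = 1$. Since $\max\{a,\,r\} \leq W_r \leq a + r$, we also have
\begin{equation}\label{WBounds}
\max\left\{a|x|,\, \tfrac{1}{2}|x|^2\right\} \leq W(x) \leq a|x| + \tfrac{1}{2}|x|^2.
\end{equation}
In particular no $C^2$ function touches $W$ from above at the origin, so $W$ is a subsolution on $\mathbb{R}^n$.

\subsection{Scaling}
Given an affine subspace $E$ of dimension $k$ and $\lambda > 0$, let $T_{\lambda}$ be the affine map that fixes $E$ pointwise and multiplies vectors normal to $E$ by $\lambda$. Its Jacobian is $\lambda^{n-k}$. Changing variables in the test functions, we see for any subsolution $u$ on $\mathbb{R}^n$ that
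\begin{equation}\label{Scaling}
\theta\, u \circ T_{\lambda} \text{ is a subsolution whenever } \theta \geq \lambda^{-\frac{2(n-k)}{n}}.
\end{equation}
A first consequence is Caffarelli's dimension bound (\cite{C}; see \cite{M1} for another short proof).

\begin{lem}\label{Dimension}
A subsolution $u$ on $\mathbb{R}^n$ cannot vanish identically on a convex set of dimension $k \geq \frac{n}{2}$.
\end{lem}
\begin{proof}
Suppose it does. We may assume that $k < n$ and that $u(0,\,y) = 0$ for $|y| < 2r$, in coordinates $(x,\,y) \in \mathbb{R}^{n-k} \times \mathbb{R}^k$. An affine function that supports $u$ at one point of this open disk vanishes on the whole disk, so $\partial u$ is the same set at all of its points. Hence, as $t \downarrow 0$, the difference quotients $u_t(x,\,y) := t^{-1}u(tx,\,y)$ decrease on $Q := \{|x| \leq 1,\, |y| \leq r\}$ to
$$g(x) := \max_{p \in \partial u(0)} p \cdot (x,\,0).$$
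The convergence is uniform by Dini's theorem. Since $k \geq \frac{n}{2}$, the functions $u_t$ with $t \leq 1$ are subsolutions by (\ref{Scaling}).

Let $\varphi := A|x|^2 + \eta|y|^2$, where $A > \max_{|x| = 1}|g|$ and $\eta > 0$ is so small that $\det D^2\varphi < 1$. Where $|x| = 1$, the function $g - \varphi$ is smaller than at the origin. Where $|y| = r$, it is smaller than at $(x,\,0)$. So its maximum over $Q$ is not attained on $\partial Q$. The same then holds for $u_t - \varphi$ with $t$ small, which contradicts that $u_t$ is a subsolution.
\end{proof}

\subsection{A Regularity Result}
The following classical theorem combines Alexandrov's existence theorem with the interior regularity theorem of Pogorelov \cite{P} and Cheng and Yau \cite{CY}. See also the books \cite{F} and \cite{Gut}.

\begin{thm}\label{Classical}
Let $U \subset \mathbb{R}^n$ be a bounded open convex set and let $\ell$ be an affine function. There is a convex function $w \in C\left(\overline{U}\right) \cap C^{\infty}(U)$ such that $\det D^2w = 1$ in $U$ and $w = \ell$ on $\partial U$.
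\end{thm}


\section{Global Obstacle Problem}\label{Obstacle}

Fix a finite set $V \subset \mathbb{R}^n$ containing the origin, and heights $h : V \rightarrow [0,\,\infty)$ with $h(0) = 0$. For Theorem \ref{Main} only the case $h \equiv 0$ is needed. Given $a > 0$, let
$$\mathcal{F} := \{v : v \text{ is a subsolution on } \mathbb{R}^n,\ v \leq W \text{ on } \mathbb{R}^n,\ v \leq ah \text{ on } V\},$$
and define
\begin{equation}\label{Def}
u := \sup_{v \in \mathcal{F}} v.
\end{equation}
The function $W - \max_V W$ belongs to $\mathcal{F}$. Hence $u \in \mathcal{F}$ by Lemma \ref{Basic}(ii), and
\begin{equation}\label{Trap}
W - \max_V W \leq u \leq W.
\end{equation}
We use the maximality of $u$ in the following local form.

\begin{lem}\label{Maximal}
Let $U$ be a bounded open convex set and let $v \in C\left(\overline{U}\right)$ be a subsolution in $U$. If $v \leq u$ on $\partial U$ and $v \leq ah$ on $V \cap U$, then $v \leq u$ in $U$.
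\end{lem}
\begin{proof}
We have $v \leq W$ on $\partial U$, and $v(0) \leq 0 = W(0)$ if $0 \in U$. Lemma \ref{Basic}(i) with $D = U \backslash \{0\}$ gives $v \leq W$ in $U$. The function $\tilde{u}$ from Lemma \ref{Basic}(iii) therefore belongs to $\mathcal{F}$, so $\tilde{u} \leq u$.
\end{proof}

We apply this lemma twice. The first application gives both the equation and the regularity.

\begin{prop}\label{Smooth}
Let $\ell$ be an affine function with $\ell \leq ah$ on $V$. Then $u$ is a smooth solution of $\det D^2u = 1$ in $U := \{u < \ell\}$.
\end{prop}
\begin{proof}
The set $U$ is open and convex, and it is bounded by (\ref{WBounds}) and (\ref{Trap}). Let $w$ be given by Theorem \ref{Classical}, so that $w = \ell = u$ on $\partial U$. Lemma \ref{Basic}(i) gives $u \leq w$. By convexity $w \leq \ell \leq ah$ on $V \cap U$, so Lemma \ref{Maximal} gives $w \leq u$.
\end{proof}

The second application is the main step of the paper.

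\begin{prop}\label{Flat}
Let $L$ be an affine function with $|\nabla L| < 1$ and $L \leq h$ on $V$. Assume that $V_L := \{q \in V : L(q) = h(q)\}$ is nonempty, and that its convex hull $F$ has dimension $k < \frac{n}{2}$. Then for all sufficiently large $a$ we have
$$u(x) = aL(x) \quad \text{and} \quad \dim \partial u(x) \geq n-k \quad \text{for all } x \in F.$$
\end{prop}
\begin{proof}
Let $d := \max_{q \in V}|q|$. Since $|\nabla L| < 1$, we can fix $R > d$ and then $\delta > 0$, both independent of $a$, such that
$$L + \delta < R - d \text{ on } \partial B_R, \qquad L + \delta < h \text{ on } V \backslash V_L.$$
By (\ref{Trap}) and the inequality $W_r \geq a$ we have $u \geq a(R-d)$ on $\partial B_R$. Thus
\begin{equation}\label{Room}
a(L + \delta) < u \text{ on } \partial B_R, \qquad a(L + \delta) < ah \text{ on } V \backslash V_L.
\end{equation}

Let $T_{\lambda}$ be the stretching about the affine hull of $F$ by a factor $\lambda > 1$, and set
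$$\theta := \lambda^{-\frac{2(n-k)}{n}} \in (0,\,1), \qquad v := aL + \theta\,(u \circ T_{\lambda} - aL).$$
By (\ref{Scaling}), $v$ is a subsolution. Since $T_{\lambda}$ is $\lambda$-Lipschitz and fixes a point of $B_R$, it maps $B_R$ into $B_{3\lambda R}$. If $a \geq 3\lambda R$, then $u \leq W \leq 6a\lambda R$ in the latter ball by (\ref{WBounds}), and so
$$v \leq a(L + C\theta\lambda) \text{ on } \overline{B_R}, \qquad C := 6R + \max_{\overline{B_R}}|L|.$$
Because $k < \frac{n}{2}$, the quantity $\theta\lambda = \lambda^{\frac{2k-n}{n}}$ tends to zero as $\lambda \rightarrow \infty$. We fix $\lambda$, independent of $a$, such that $C\theta\lambda \leq \delta$, and we take any $a \geq 3\lambda R$. Then (\ref{Room}) gives
\begin{equation}\label{Strict}
v < u \text{ on } \partial B_R, \qquad v < ah \text{ on } V \backslash V_L.
\end{equation}

On $V_L$ we have $u \leq ah = aL$, so $u \leq aL$ on $F$ by convexity. As $T_{\lambda}$ is the identity on $F$, it follows that
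\begin{equation}\label{OnF}
v - aL = \theta\,(u - aL) \leq 0 \text{ on } F.
\end{equation}
In particular $v \leq ah$ on $V_L$. Lemma \ref{Maximal} now shows that $v \leq u$ in $B_R$. By (\ref{OnF}),
$$\theta\,(u - aL) \leq u - aL \leq 0 \text{ on } F.$$
Since $\theta < 1$, we conclude that $u = v = aL$ on $F$.

Finally, let $m$ be an affine function that vanishes on $F$. If $|\nabla m|$ is small, then (\ref{Strict}) and (\ref{OnF}) still hold with $v + m$ in place of $v$. Hence $v + m \leq u$ in $B_R$, with equality on $F$. It follows that $\partial u(x) \supset \partial v(x) + \nabla m$ for $x \in F$, and the admissible vectors $\nabla m$ fill a ball of dimension $n-k$.
\end{proof}


\section{Proof of Theorem \ref{Main}}\label{ProofMain}

\begin{proof}[{\bf Proof of Theorem \ref{Main}}]
Translate $\Omega$ so that the origin is a vertex, and define $u$ by (\ref{Def}) with $V = \Gamma_0$ and $h \equiv 0$.

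Each face $F$ has the form $\Omega \cap \{L = 0\}$, where $L$ is affine and $L \leq 0$ on $\Omega$. (If $F = \Omega$, take $L = 0$.) After multiplying $L$ by a small positive constant we have $|\nabla L| < 1$. Fix $a$ so large that Proposition \ref{Flat} applies to each of the finitely many faces of dimension less than $\frac{n}{2}$. Then $u$ vanishes on $\Gamma$ and is not differentiable at any point of $\Gamma$. At each vertex $q$ the compact convex set $\partial u(q)$ has dimension $n$, so
$$a_q := |\partial u(q)| > 0.$$

Now let $x \notin \Gamma$. We claim that there is an affine function $\ell$ with $\ell \leq 0$ on $\Omega$ and $\ell(x) > u(x)$. If $x \notin \Omega$, take a large multiple of an affine function that is negative on $\Omega$ and positive at $x$. If $x \in \Omega$, then $x$ lies in the relative interior of a face $G$ of dimension at least $\frac{n}{2}$. By convexity $u \leq 0$ on $G$, and $u(x) = 0$ would force $u \equiv 0$ on $G$, contrary to Lemma \ref{Dimension}. So $u(x) < 0$ and we can take $\ell = 0$. This proves the claim. By Proposition \ref{Smooth}, $u$ is a smooth solution of $\det D^2u = 1$ in $\mathbb{R}^n \backslash \Gamma$.

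The set $\Gamma \backslash \Gamma_0$ is a finite union of relative interiors of faces of positive dimension, on which $u$ vanishes. Thus $Mu(\Gamma \backslash \Gamma_0) = 0$. Since also $|\Gamma| = 0$, we obtain $Mu = dx + \sum_{q \in \Gamma_0} a_q\delta_q$, which is (\ref{Deltas}).
\end{proof}


\section{Y-Shaped Singularities}\label{YSing}

Nonzero heights give other singular sets. As an illustration we prove the following result, which for $n = 3$ and $n = 4$ is Theorem 5.1 of \cite{M3}.

\begin{thm}\label{YShaped}
Let $n \geq 3$, and let $q_1,\,\dots,\,q_N \in \mathbb{R}^n \backslash \{0\}$ have distinct directions $e_i := q_i/|q_i|$. Let $\Gamma$ be the union of the segments $[0,\,q_i]$, and let $\Gamma_0 := \{0,\,q_1,\,\dots,\,q_N\}$. There is a convex function $u : \mathbb{R}^n \rightarrow \mathbb{R}$ which is affine on each of these segments, is smooth in $\mathbb{R}^n \backslash \Gamma$, and solves (\ref{Deltas}) with all $a_q > 0$.
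\end{thm}

\begin{proof}[{\bf Proof of Theorem \ref{YShaped}}]
Since the directions are distinct, there is $\sigma \in (0,\,1)$ such that $|q_i + q_j| < \sigma(|q_i| + |q_j|)$ for all $i \neq j$. Define $u$ by (\ref{Def}) with $V = \Gamma_0$ and $h(q) = \sigma|q|$.

\vspace{1mm}

{\bf Step 1: The Singular Set.} For a small fixed $\epsilon > 0$, the affine functions
$$0, \qquad \sigma\, e_i \cdot x, \qquad \sigma\, e_i \cdot x + \epsilon\,(e_i \cdot x - |q_i|)$$
satisfy the hypotheses of Proposition \ref{Flat}, with $F = \{0\}$, $[0,\,q_i]$ and $\{q_i\}$ respectively. So for large $a$ we have $u = a\sigma|x|$ on $\Gamma$, and $a_q := |\partial u(q)| > 0$ for all $q \in \Gamma_0$. By (\ref{WBounds}) and the choice of $\sigma$, for large $a$ we also have
\begin{equation}\label{Chords}
u\left(\frac{q_i + q_j}{2}\right) \leq W\left(\frac{q_i + q_j}{2}\right) < \frac{u(q_i) + u(q_j)}{2} \quad \text{for } i \neq j.
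\end{equation}

\vspace{1mm}

{\bf Step 2: Regularity.} Let $H(x)$ be the minimum of $\sum_{q \in V} t_q\,ah(q)$ over all ways of writing $x$ as a convex combination $\sum_{q \in V} t_q\,q$, with $H = +\infty$ outside the convex hull of $V$. This function is convex and lower semicontinuous, so it is the supremum of the affine functions below it. By Proposition \ref{Smooth}, $u$ is a smooth solution near every point where $u < H$.

If instead $u(x) \geq H(x)$, then $u(x) \geq \sum t_q\,u(q)$ for a minimizing combination. An affine function that supports $u$ at $x$ must then agree with $u$ at each $q$ with $t_q > 0$, hence on the convex hull of these points. By (\ref{Chords}) at most one of them is nonzero, so $x \in \Gamma$.

Thus $u$ is a smooth solution in $\mathbb{R}^n \backslash \Gamma$. The open segments carry no Monge-Amp\`{e}re measure because $u$ is affine on them, and (\ref{Deltas}) follows.
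\end{proof}


\end{document}
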